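\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sf}{\mathcal{S}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\tn}[1]{\| #1 \|_\rho}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[prop]{Example}
\numberwithin{equation}{section}

\newlist{thmenum}{enumerate}{1}
\setlist[thmenum,1]{label=\textnormal{(\alph*)}}

\title[Fell bundles over non-exact groupoids]{Short exact sequences for Fell bundles over non-exact groupoids}
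\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
LaLonde showed that every invariant ideal of a Fell bundle over an exact groupoid yields a short exact sequence of reduced $C^*$-algebras. We replace exactness of the groupoid by conditions that are necessary as well as sufficient. The sequence is exact for all Fell bundles with a prescribed quotient if and only if the reduced norm of that quotient is induced by the full $C^*$-algebra of its pullback to some fiberwise compact space. The proof identifies the smallest exact completion for Fell bundles over an arbitrary groupoid. We also determine, in geometric terms, the invariant sets of units over which the sequence is always exact. As an application, we localize the permanence of exactness under groupoid extensions and prove a converse for amenable kernels.
\end{abstract}

\maketitle

\section{Introduction}

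An invariant ideal $I$ in the unit $C^*$-algebra of a Fell bundle $\B$ over a groupoid $G$ determines a subbundle $\B_I$ and a quotient bundle $\B^I$. Ionescu and Williams \cite{IW} showed that the full $C^*$-algebras of these bundles form a short exact sequence; see \cite{BHM} for unsaturated bundles. The reduced sequence
\begin{equation}
\label{eq:ses}
	0 \to C_r^*(G, \B_I) \to C_r^*(G, \B) \to C_r^*(G, \B^I) \to 0
\end{equation}
can fail to be exact in the middle \cite{HLS}. Using the stabilization theorem of \cite{IKSW}, LaLonde \cite[Theorem 4.14]{L} proved that it is exact whenever $G$ is an exact groupoid, extending Exel's theorem for discrete groups \cite{Exel}.

Exactness of $G$ concerns all Fell bundles at once, and it can be destroyed by a single isotropy group that has nothing to do with the sequence at hand. The other general sufficient condition, namely $C^*(G,\B^I) = C_r^*(G,\B^I)$, already fails for the trivial line bundle over a free group. Our aim is to find the precise hypotheses behind these two facts. Both of our answers involve \emph{fiberwise compact} $G$-spaces, that is, $G$-spaces $Y$ whose anchor map is proper and surjective.

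We first prescribe the quotient. A section $f$ of a Fell bundle $\Q$ over $G$ pulls back to a section $f_Y$ of a Fell bundle $\Q_Y$ over $G \ltimes Y$, and we put
\[
	\norm{f}_\ex = \inf_Y \norm{f_Y}_{C^*(G \ltimes Y, \Q_Y)}.
\]
With the resulting completion $C^*_\ex$ in place of $C_r^*$, the sequence \eqref{eq:ses} is exact for every groupoid. Our first main result, Theorem \ref{thm:main}, is that every $\Q$ has the form $\B^I$ with
\[
	C_r^*(G,\B)/C_r^*(G,\B_I) = C^*_\ex(G,\Q).
\]
Hence \eqref{eq:ses} is exact for all Fell bundles with quotient $\Q$ if and only if $C^*_\ex(G,\Q) = C_r^*(G,\Q)$. It also follows that $C^*_\ex$ is the smallest exact completion dominating the reduced one.

We then prescribe only the sets of units over which the ideal and the quotient live. Our second main result, Theorem \ref{thm:local}, has the following two cases. For a closed invariant set $F$, the sequence is exact whenever $\B^I$ vanishes off $F$ if and only if $G$ has a fiberwise compact space on which it acts amenably over $F$. For an open invariant set $U$, restriction to $U$ and its complement gives an exact sequence for every Fell bundle if and only if $G\vert_{\overline U}$ has a fiberwise compact space on which it acts amenably over the boundary of $U$. These are the sharp forms of Theorem 4.14 and Corollary 4.15 of \cite{L}.

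Several of our tools have precedents for groups. Baum, Guentner, and Willett \cite[Section 5]{BGW} built exact crossed products by tensoring with a unital algebra such as $\ell^\infty(G)$, and they asked whether this gives the smallest exact and Morita compatible one \cite[Section 8.5]{BGW}. Our norm is modeled on theirs. Quotients of reduced norms, and their behavior under pullbacks, were studied by Buss, Echterhoff, and Willett \cite{BEW}, who credit Ozawa with the idea of using free $G$-algebras. The global case of Theorem \ref{thm:local} compares exactness with amenability at infinity. This goes back to \cite{Ozawa} for discrete groups and to \cite{BCL} for locally compact groups. Anantharaman-Delaroche \cite{AD} treats inner amenable \'etale groupoids and poses the general case as a question; not all \'etale groupoids are inner amenable \cite{BK}. Our proof of the local statement follows the strategy of Roe and Willett \cite{RW}, which builds on \cite{BNSWW, Sako}: one looks for operators whose spectrum cannot be detected on bounded sets.

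Section \ref{sec:prelim} fixes notation. We introduce $C^*_\ex$ in Section \ref{sec:ex} and construct a canonical extension of any Fell bundle in Section \ref{sec:cover}. The two main results are proved in Sections \ref{sec:main} and \ref{sec:local}, and Section \ref{sec:ext} treats groupoid extensions.

\section{Preliminaries}
\label{sec:prelim}

We keep the standing assumptions of \cite{L}. Groupoids are second countable, locally compact, and Hausdorff, and they carry a Haar system. Fell bundles are upper semicontinuous, saturated, and separable, as in \cite{MW}. We call a bundle \emph{continuous} if its norm is continuous. Inner products are linear in the second variable.

Let $X$ be the unit space of $G$ and let $G^u = r^{-1}(u)$. When $x$ ranges over $G^u$, we write $dx$ for $d\lambda^u(x)$. The \emph{tube} of $L \subseteq G$ is the set of $(t,t') \in G *_r G$ with $t^{-1}t' \in L$. For $c \in C_c(G)$ and a Hilbert space $H$, the operator
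\[
	(R(c)\zeta)(x) = \int c(x^{-1}y) \zeta(y) \, dy
\]
on $L^2(G^u,H)$ is bounded by the $I$-norm $\norm{c}_I$. A \emph{mollifier} over a compact set $X_0 \subseteq X$ is a sequence of functions $\xi \in C_c(G)^+$ with $\int \xi \, d\lambda^u \le 1$ for all $u$ and with equality on $X_0$, whose supports lie in a fixed compact set and eventually in any neighborhood of $X$.

Let $\B$ be a Fell bundle with fibers $B(x)$ and unit $C^*$-algebra $A = \Gamma_0(X,\B)$. We use freely that continuous sections extend from closed sets, and that a fiberwise dense $C_c(G)$-submodule of $\Gamma_c(G,\B)$ is dense in the inductive limit topology \cite[Appendix A]{MW}. A \emph{kernel} on $G^u$ is a function $k$ on $G^u \times G^u$ with $k(t,t') \in B(t^{-1}t')$. We set
\[
	(kl)(t,t') = \int k(t,t'') l(t'',t') \, dt'', \qquad k^*(t,t') = k(t',t)^*.
\]
Each $f \in \Gamma_c(G,\B)$ gives kernels $f^u(t,t') = f(t^{-1}t')$, and $f \mapsto f^u$ is a $*$-homomorphism. For $x \in G^u$, let $V(x)$ be the Hilbert $A(s(x))$-module obtained by completing the compactly supported continuous sections $G^u \ni t \mapsto \zeta(t) \in B(t^{-1}x)$ for the inner product $\int \zeta(t)^*\zeta'(t)\,dt$. Kernels act on $V(x)$ as integral operators, and
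\[
	\norm{f}_r = \sup_{u \in X} \norm{f^u}_{\mathcal{L}(V(u))}.
\]
We regard a dynamical system $(\A,G,\alpha)$ as the Fell bundle $r^*\A$.

\begin{lem}
\label{lem:sub}
If $\D$ is a saturated Fell subbundle of $\B$, then the reduced norms of $\D$ and $\B$ agree on $\Gamma_c(G,\D)$.
\end{lem}
\begin{proof}
Multiplication identifies $V_\D(u) \otimes_{D(u)} B(u)$ with the closed submodule $W$ of $V_\B(u)$ generated by sections with values in the closed spans $D(t^{-1})B(u)$. For $f \in \Gamma_c(G,\D)$, the operator $T = (f^* * f)^u$ has the same norm on $W$ as on $V_\D(u)$. By saturation,
\[
	D(t^{-1}t')B(t'^{-1}) = D(t^{-1})D(t')B(t'^{-1}) \subseteq D(t^{-1})B(u),
\]
so $T$ maps $V_\B(u)$ into $W$. Hence $\norm{T}^2 = \norm{T^2} \le \norm{T\vert_W}\norm{T}$.
\end{proof}

A \emph{morphism} of Fell bundles over $G$ is a continuous, fiberwise linear map preserving products and adjoints. We call a fiberwise surjective morphism $q : \B \to \Q$ an \emph{extension} of $\Q$. Its kernel in $A$ is an invariant ideal $I$, and $q$ identifies $\B^I$ with $\Q$. By partitions of unity and successive approximation, every $f \in \Gamma_c(G,\Q)$ lifts to $\Gamma_c(G,\B)$. Put
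\[
	\norm{f}_q = \inf \{ \norm{f'}_r : f' \in \Gamma_c(G,\B), \ q \circ f' = f \}.
\]
The completion for this norm is $C_r^*(G,\B)/C_r^*(G,\B_I)$. We have $\norm{f}_r \le \norm{f}_q$ by \cite[Proposition 4.3]{L}, and \eqref{eq:ses} is exact precisely when equality holds for all $f$.

All $G$-spaces $p : Y \to X$ are second countable, locally compact, and Hausdorff. The groupoid $G \ltimes Y$ consists of the pairs $(y,x)$ with $p(y) = r(x)$. Such a pair has range $y$ and source $x^{-1}y$, and the Haar system is inherited from $G$. Recall that $Y$ is fiberwise compact if $p$ is proper and surjective. Countable fiber products of such spaces are again fiberwise compact.

\begin{exmp}
\label{exmp:M}
For $k = 1,2$, let $M_k$ be the set of pairs $(u,m)$, where $m$ is a real function in the unit ball of $L^\infty((G^u)^k)$. Give $M_k$ the weakest topology for which $u$ and all integrals $\int \varphi m$ are continuous, with $\varphi$ in $C_c(G)$ or $C_c(G *_r G)$, respectively. Among all pairs consisting of a unit and a real linear functional, $M_k$ is defined by the closed conditions $|m(\varphi)| \le \int_{(G^u)^k} |\varphi|$. Hence $M_k$ is second countable and proper over $X$. The action of $G$ by left translation is continuous, since the translate of $\varphi$ by $x$ can be approximated, locally uniformly in $x$ and with controlled supports, by sums $\sum c_i(x)\varphi_i$. Thus $M_k$ is a fiberwise compact $G$-space.
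\end{exmp}

Finally, amenability means topological amenability. By \cite[Proposition 2.2.13]{ADR}, it is equivalent to each of the following conditions, where convergence is uniform on compact sets.
\begin{itemize}
\item There are positive type functions $h_n \in C_c(G)$ with $|h_n| \le 1$ and $h_n \to 1$.
\item There are $g_n \in C_c(G)^+$ with $1 \ge \int g_n \, d\lambda^u \to 1$ and $\int |g_n(x^{-1}y) - g_n(y)| \, dy \to 0$.
\end{itemize}
The full and reduced norms agree for every Fell bundle over an amenable groupoid \cite[Theorem 1]{SWamen}.

\section{An exact completion}
\label{sec:ex}

For a fiberwise compact $G$-space $Y$, let $\B_Y$ be the pullback of $\B$ to $G \ltimes Y$. For $f \in \Gamma_c(G,\B)$, the section $f_Y(y,x) = f(x)$ has compact support. We define
\[
	\norm{f}_Y = \norm{f_Y}_{C^*(G \ltimes Y,\B_Y)}, \qquad \norm{f}_\ex = \inf_Y \norm{f}_Y.
\]

\begin{prop}
\label{prop:attained}
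For each $\B$ there is a $Y$ with $\norm{\cdot}_\ex = \norm{\cdot}_Y$. In particular, $\norm{\cdot}_\ex$ is a $C^*$-norm. It lies between the reduced and full norms.
\end{prop}
\begin{proof}
The kernel of $f_Y$ at $y$ is $f^{p(y)}$ and $p$ is onto, so $\norm{f}_r \le \norm{f}_Y$. The choice $Y = X$ gives the full norm. Pulling back along an equivariant map $Y' \to Y$ over $X$ is an $I$-norm decreasing $*$-homomorphism, so $\norm{f}_{Y'} \le \norm{f}_Y$. Now choose countably many spaces that compute the infimum on a countable $I$-norm dense set of sections, and take their fiber product.
\end{proof}

We denote the completion by $C^*_\ex(G,\B)$. The next argument is the groupoid form of the one in \cite[Section 5]{BGW}.

\begin{prop}
\label{prop:exact}
For every extension $q : \B \to \Q$ with kernel $\B_I$, the sequence
\[
	0 \to C^*_\ex(G,\B_I) \to C^*_\ex(G,\B) \to C^*_\ex(G,\Q) \to 0
\]
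is exact. Consequently $\norm{f}_r \le \norm{f}_q \le \norm{f}_\ex$ for $f \in \Gamma_c(G,\Q)$.
\end{prop}
\begin{proof}
For each $Y$, the full $C^*$-algebras of $(\B_I)_Y$, $\B_Y$, and $\Q_Y$ form a short exact sequence by \cite[Theorem 3.7]{IW}. In particular, the first map is isometric for each $\norm{\cdot}_Y$. An approximate identity $(e_k)$ of $I$ acts by multipliers on $C^*(G \ltimes Y,\B_Y)$, and it acts as an approximate identity on the ideal. Thus for $f \in \Gamma_c(G,\B)$,
\[
	\norm{q \circ f}_Y = \lim_k \norm{f - e_k f}_Y = \inf \{ \norm{f-g}_Y : g \in \Gamma_c(G,\B_I) \}.
\]
Taking the infimum over $Y$ and interchanging the two infima gives exactness. The last assertion follows since $\norm{\cdot}_r \le \norm{\cdot}_\ex$ on $\Gamma_c(G,\B)$.
\end{proof}

\section{Stabilization and free covers}
\label{sec:cover}

We now construct an extension of a given Fell bundle $\B$. We embed $\B$ into a dynamical system, write that system as a quotient of a free one, and pull back.

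We need the dynamical system of \cite{IKSW} in terms of kernels. Let $\K_c(u)$ be the $*$-algebra of compactly supported continuous kernels on $G^u$. Let $\K_c$ be the $*$-algebra of fields $a = (a(u))_{u \in X}$ of kernels that are continuous and compactly supported on $G *_r G$. By saturation, the fields
\[
	[g,h](t,t') = g(t)^* h(t'), \qquad g,h \in \Gamma_c(G,\B),
\]
span a dense subspace of $\K_c$ in the inductive limit topology. Define $\alpha_x : \K_c(s(x)) \to \K_c(r(x))$ by $\alpha_x(k)(t,t') = k(x^{-1}t,x^{-1}t')$. For $a \in \K_c$ and $c \in C_c(G)$, put
\[
	a^x = \alpha_x(a(s(x))), \qquad (c \cdot a)(u) = \int_{G^u} c(x) a^x \, dx.
\]
Then $c \cdot a \in \K_c$ and $(c \cdot a)^x = \int c(x^{-1}y) a^y \, dy$.

Fix a continuous function $\rho : G \to (0,1]$ with $\rho(x^{-1}) = \rho(x)$ and $\int \rho \, d\lambda^u \le 1$ for all $u$. The norm
\[
	\tn{k} = \sup_{t,t'} \frac{\norm{k(t,t')}}{\rho(t)\rho(t')}
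\]
makes $\K_c(u)$ and $\K_c$ into separable normed $*$-algebras. By the Cauchy--Schwarz inequality, it dominates the operator norm on $V(x)$. That operator norm does not depend on $x \in G^u$, because $V(x) \cong V(u) \otimes_{A(u)} B(x)$. So each $\alpha_x$ is isometric for it. The completion $\K(u)$ of $\K_c(u)$ is the algebra of compact operators on $V(u)$. As in \cite{IKSW}, these algebras are the fibers of an upper semicontinuous $C^*$-bundle $\K$ over $X$. The fields $[g,h]$, and hence all elements of $\K_c$, are continuous sections.

A \emph{compact family} $\Sf$ consists of a compact metrizable space $\Omega$, a continuous map $v : \Omega \to X$, and kernels $k_\omega \in \K_c(v(\omega))$ such that $(\omega,t,t') \mapsto k_\omega(t,t')$ is continuous with compact support. Each $k_\omega$ is a value of some $b \in \K_c$, and $\omega \mapsto \tn{k_\omega - b(v(\omega))}$ is upper semicontinuous. So for any dense sequence $(b_i)$ in $\K_c$,
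\begin{equation}
\label{eq:net}
	\lim_{d \to \infty} \, \sup_{\omega \in \Omega} \, \min_{i \le d} \tn{k_\omega - b_i(v(\omega))} = 0.
\end{equation}
The kernels $a^x$, with $x$ in a compact set, form a compact family. The same local approximation therefore shows that $(\K,G,\alpha)$ is a dynamical system.

Write $\KK$ for the compact operators on $\ell^2$. There are $v_1, v_2, \ldots \in \Gamma_c(G,\B)$ such that
\[
	e_N(u) = \sum_{k \le N} \int_{G^u} v_k(t) v_k(t)^* \, dt
\]
is an approximate identity of contractions in $A$. This is the argument of \cite[Lemma 2.3]{Brown}: by saturation, $A$ has an approximate identity of contractions that are finite sums of this kind, and if $e$ and $e'$ are two such contractions, then so is $e + (1-e)^{1/2}e'(1-e)^{1/2}$. One iterates, choosing $e'$ far out in the approximate identity at each step.

\begin{lem}
\label{lem:j}
There is an isometric morphism $j : \B \to r^*(\K \otimes \KK)$ whose matrix entries, for $b \in B(z)$, are the kernels
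\[
	j(b)_{kl}(t,t') = v_k(t)^* \, b \, v_l(z^{-1}t').
\]
\end{lem}
\begin{proof}
For a finite set $P$ of indices, let $e_P$ be the corresponding part of the sum above. The $P \times P'$ block of $j(b)$ is the rank-one operator from $V(z)^{P'}$ to $V(z)^P$ given by the vectors $(v_k(t)^*b)_{k \in P}$ and $(v_l(z^{-1}t)^*)_{l \in P'}$. Its norm is therefore
\[
	\| e_P(r(z))^{1/2} \, b \, e_{P'}(s(z))^{1/2} \|.
\]
It follows that the $N \times N$ corners $j_N(f(z))$ converge uniformly in $z$ for each $f \in \Gamma_c(G,\B)$, and that $j$ is continuous and isometric. Direct computation in the Fell bundle $r^*(\K \otimes \KK)$ gives $j_N(b)^* = j_N(b^*)$ and $j_N(b)j_N(b') = j_N(b \, e_N(s(z)) \, b')$. Let $N \to \infty$.
\end{proof}

Let $\F(u)$ be the universal $C^*$-algebra generated by a sequence of contractive linear maps $\iota_i : L^1(G^u) \to \F(u)$. Left translation induces isomorphisms $\gamma_x : \F(s(x)) \to \F(r(x))$. A $*$-polynomial $P$ without constant term in the symbols $\iota_i(\xi)$, $\xi \in C_c(G)$, has a value $P(u) \in \F(u)$ for every $u$.

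\begin{lem}
\label{lem:free}
The algebras $\F(u)$ form a continuous $C^*$-bundle $\F$ in which these polynomials are continuous sections, and $(\F,G,\gamma)$ is a separable dynamical system.
\end{lem}
\begin{proof}
By Fell's theorem \cite[Theorem C.25]{W}, the first claim follows once we know that $u \mapsto \norm{P(u)}$ is continuous. Suppose $u_n \to u$. Since $\int |\xi| \, d\lambda^{u_n} \to \int |\xi| \, d\lambda^u$, the universal property gives a homomorphism $\F(u) \to \prod \F(u_n)/\bigoplus \F(u_n)$ sending $P(u)$ to the class of $(P(u_n))$. This proves upper semicontinuity.

By compressing the $\iota_i$ to finite-dimensional subspaces, we see that $\norm{P(u)}$ is the supremum of its norms in finite-dimensional representations. In such a representation, $\iota_i(\xi) = \int \xi T_i \, d\lambda^u$ for measurable functions $T_i$ with values in the unit ball of a matrix algebra. By the theorems of Lusin and Tietze, the supremum is unchanged if we only allow continuous $T_i$ defined on all of $G$. Each such choice gives a continuous function on $X$ that is dominated by $\norm{P(\cdot)}$. This proves lower semicontinuity. Continuity of $\gamma$ need only be checked on the generators, where it follows as in Example \ref{exmp:M}.
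\end{proof}

Choose a sequence $(c_i)$ that is dense in the self-adjoint part of $\K_c$, and put
\[
	a_i = \tfrac12 \bigl( \exp(\sqrt{-1}\,c_i) - 1 \bigr).
\]
The powers of $c_i$ have supports in a common compact set, so $a_i \in \K_c$. The $a_i(u)$ are contractions that generate $\K(u)$. Hence $\iota_i(\xi) \mapsto \xi \cdot a_i$ defines an equivariant bundle homomorphism $\theta : \F \to \K$. Its range contains each $a_i(u)$, as one sees by letting $\xi$ run through a mollifier. So $\theta$ is fiberwise surjective.

\begin{prop}
\label{prop:cover}
The spaces
\[
	\widetilde B(z) = \{ c \in \F(r(z)) \otimes \KK : (\theta \otimes \mathrm{id})(c) \in j(B(z)) \}
\]
form a continuous Fell subbundle $\widetilde\B$ of $r^*(\F \otimes \KK)$, and $j^{-1} \circ (\theta \otimes \mathrm{id}) : \widetilde\B \to \B$ is an extension.
\end{prop}
\begin{proof}
These spaces are closed, and they are compatible with products and adjoints. Suppose $c \in \widetilde B(z)$ maps to $j(f(z))$, where $f \in \Gamma_c(G,\B)$. Lift $j \circ f$ to a section of $r^*(\F \otimes \KK)$ and add a section of the kernel of $\theta \otimes \mathrm{id}$. This gives a continuous section of $\widetilde\B$ through $c$. So $\widetilde\B$ is a Banach subbundle, and it inherits continuity and separability. The closed span of $\widetilde B(z)\widetilde B(z)^*$ is an ideal of $\widetilde B(r(z))$ that contains the kernel of $\theta \otimes \mathrm{id}$ and maps onto $j(A(r(z)))$. Hence $\widetilde\B$ is saturated. The map to $\B$ is continuous because $j$ is isometric.
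\end{proof}

We call $\widetilde\B \to \B$ the \emph{free cover} of $\B$.

\section{Sequences with a prescribed quotient}
\label{sec:main}

We will show that the free cover of a continuous Fell bundle attains the upper bound in Proposition \ref{prop:exact}. A failure of positivity in $C^*_\ex(G,\B)$ first yields functionals on kernels that are almost positive on a local scale. An approximate GNS construction then gives operators that almost satisfy the relations of $\K(u)$. Since $\F(u)$ is free, these operators define genuine representations of it.

Until Theorem \ref{thm:main}, we assume that $\B$ is continuous. We write $t_+$ and $t_-$ for the positive and negative parts of a real number or a Hermitian matrix.

\begin{lem}
\label{lem:sep}
Suppose $f = f^* \in \Gamma_c(G,\B)$ is not positive in $C^*_\ex(G,\B)$. Then there are $\delta > 0$, units $u_n$, finitely supported probability measures $\mu_n$ on $G^{u_n}$, and Hermitian linear functionals $\phi_n$, defined on the continuous kernels on $G^{u_n}$ that are supported in the tube of a compact set, such that:
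\begin{thmenum}
\item $|\phi_n(k)| \le \frac12 \iint \bigl( \norm{k(t,t')} + \norm{k(t',t)} \bigr) \, dt' \, d\mu_n(t)$;
\item $\phi_n(f^{u_n}) \le -\delta$;
\item $\int \phi_n((b^*b)^x)_- \, dx \to 0$ for every $b \in \K_c$.
\end{thmenum}
\end{lem}

Before the proof, we record what (a) implies. The functional $\phi_n$ sees only finitely many rows and columns, so it commutes with integrals such as $\int m(x) a^x \, dx$ for bounded Borel $m$. Also $|\phi_n(g^{u_n})| \le \norm{g}_I$ for $g \in \Gamma_c(G,\B)$. Finally, the function $w_n(x) = \int \rho(x^{-1}t) \, d\mu_n(t)$ satisfies
\begin{equation}
\label{eq:w}
	|\phi_n(\alpha_x(k))| \le \tn{k} \, w_n(x), \qquad \int w_n(x) \, dx \le 1.
\end{equation}

\begin{proof}
Choose $\xi_i \in C_c(G)^+$ and $h_i \in \Gamma_c(G,\B)$ so that the fields $p_i = \xi_i \cdot [h_i,h_i]$ are $\tn{\cdot}$-dense among all fields of this form. Every $b^*b$ is then a limit of finite sums of the $p_i$. Indeed, we may assume that $b = \sum_l [g_l,g_l']$. Let $(d_{kl})$ be the square root of the positive matrix $(\int g_k g_l^* \, d\lambda^u)$ over $A$. Then $b^*b = \sum_k [g_k'',g_k'']$ with $g_k'' = \sum_l d_{kl}g_l'$. Moreover, $\xi \cdot a \to a$ for each $a \in \K_c$ along a suitable mollifier.

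Pick $\delta > 0$ such that $f + \delta$ is not positive in the unitization of $C^*_\ex(G,\B)$. Let $M$ be the space of pairs $y = (u,(m_i)_{i \ge 1})$ with $m_i \in L^\infty(G^u)$ and $0 \le m_i \le 1$. By Example \ref{exmp:M}, it is a fiberwise compact $G$-space with convex fibers. Fix $n$, and define sections of $\B_M$ by
\[
	H_i(y,x) = \Bigl( \int \xi_i(z^{-1}) m_i(z) \, dz \Bigr)^{1/2} h_i(x), \qquad P = n \sum_{i \le n} H_i^* * H_i.
\]
By Fubini's theorem, the kernel of $f_M - P$ at $y$ is
\[
	k_y = f^u - n \sum_{i \le n} \int m_i(z) \, p_i^z \, dz.
\]
The function $\Delta(y) = \int \norm{f(x) - P(y,x)} \, dx$ is continuous on $M$, since $\B$ is continuous. It satisfies $\Delta(t^{-1}y) = \int \norm{k_y(t,t')} \, dt'$. Since the range map of $G \ltimes M$ is open,
\[
	Y = \{ y \in M : \Delta(t^{-1}y) \le \delta \text{ for all } t \in G^{p(y)} \}
\]
is closed and invariant. Over $Y$, the self-adjoint section $f_M - P$ has $I$-norm at most $\delta$, so $f_Y \ge -\delta$ in $C^*(G \ltimes Y,\B_Y)$. If $Y$ mapped onto $X$, this would contradict the choice of $\delta$. Hence $Y$ misses the fiber of $M$ over some unit $u_n$.

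On that compact convex fiber, the functions $y \mapsto \Delta(t^{-1}y)$ are continuous and convex, and at each point one of them exceeds $\delta$. Finitely many of them suffice for this. By the minimax theorem, there is a finitely supported probability measure $\mu_n$ such that the seminorm $\iint \norm{k(t,t')} \, dt' \, d\mu_n(t)$ exceeds $\delta$ at every $k_y$. The Hahn--Banach theorem gives a real functional on the self-adjoint kernels that is dominated by this seminorm and is at most $-\delta$ on the convex set of all $k_y$. Its complexification $\phi_n$ satisfies (a).

Taking all $m_i = 0$ gives (b). Taking $m_i$ to be the indicator of $\{ z : \phi_n(p_i^z) < 0 \}$ gives
\[
	\sum_{i \le n} \int \phi_n(p_i^z)_- \, dz \le \norm{f}_I / n.
\]
Now (c) follows from \eqref{eq:w} and the first paragraph.
\end{proof}

Fix functionals $\phi_n$ satisfying (a) and (c). Call a sequence of nonnegative Borel functions $\varepsilon_n$ on $G^{u_n}$ \emph{null} if $\int \varepsilon_n(x) \, dx \to 0$. If $(\varepsilon_n)$ is null and $L \subseteq G$ is compact, then the functions $x \mapsto \int_{xL} \varepsilon_n(y) \, dy$ are also null, since
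\begin{equation}
\label{eq:null}
	\int \int_{xL} \varepsilon_n(y) \, dy \, dx \le \sup_u \lambda^u(L^{-1}) \int \varepsilon_n(y) \, dy.
\end{equation}
For a compact family $\Sf$ and $x \in G^{u_n}$, put
\[
	\Sf^x = \{ \alpha_x(k_\omega) : v(\omega) = s(x) \} \cup \{0\} \subseteq \K_c(u_n).
\]
We also fix a dense sequence $(b_i)$ in $\K_c$ with $b_1 = 0$. The maps in the next lemma need not be linear.

\begin{lem}
\label{lem:gram}
There are separable Hilbert spaces $H_n$ and maps $\Lambda_n : \K_c(u_n) \to H_n$ with $\Lambda_n(0) = 0$, bounded and Borel along compact families, with the following property. For each compact family $\Sf$ there is a null sequence $(\varepsilon_n)$ such that
\[
	| \la \Lambda_n(k), \Lambda_n(l) \ra - \phi_n(k^*l) | \le \varepsilon_n(x) \qquad (x \in G^{u_n}, \ k,l \in \Sf^x).
\]
\end{lem}
\begin{proof}
Consider the Hermitian matrices $Q_{n,d}(z) = ( \phi_n((b_i^*b_{i'})^z) )_{i,i' \le d}$. By \eqref{eq:w}, their norms are at most $C_d w_n(z)$ for a constant $C_d$. If $c$ runs through a finite $\tau$-net in the unit sphere of $\mathbb{C}^d$ and $b_c = \sum c_ib_i$, then
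\[
	\norm{Q_{n,d}(z)_-} \le \sum_c \phi_n((b_c^*b_c)^z)_- + 2\tau C_d w_n(z).
\]
So the left side is null for fixed $d$, by Lemma \ref{lem:sep}(c). Choose $d_n \to \infty$ so slowly that $\norm{Q_n(z)_-}$ is null, where $Q_n = Q_{n,d_n}$. For $k \in \K_c(v)$, let $i_n(k)$ be the least index $i \le d_n$ minimizing $\tn{k - b_i(v)}$. This is a Borel function along compact families.

A partition of unity on $X$ gives a continuous function $\chi \ge 0$ on $G$ such that $\int \chi(z^{-1}t)^2 \, dz = 1$ for all $t$ and $s$ is proper on $\supp \chi$. For $k \in \K_c(u_n)$ and $z \in G^{u_n}$, define $k_{(z)} \in \K_c(s(z))$ by $k_{(z)}(t,t') = \chi(t)k(zt,zt')$. Then
\begin{equation}
\label{eq:cut}
	k^*l = \int \alpha_z \bigl( k_{(z)}^* l_{(z)} \bigr) \, dz.
\end{equation}
Let $H_n = L^2(G^{u_n},\mathbb{C}^{d_n})$, and let $\Lambda_n(k)(z)$ be the column of $Q_n(z)_+^{1/2}$ with index $i_n(k_{(z)})$. Since $b_1 = 0$, this column vanishes when $k_{(z)} = 0$.

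Let $\Sf$ be a compact family. If $k = \alpha_x(k_\omega)$ and $z = xy$, then $k_{(z)}(t,t') = \chi(t)k_\omega(yt,yt')$. These kernels vanish unless $y$ lies in a compact set $L$ depending only on $\Sf$, and for $y \in L$ they form a compact family. By \eqref{eq:net} and \eqref{eq:w}, there are numbers $\tau_n \to 0$ such that
\[
	\bigl| \la \Lambda_n(k)(z), \Lambda_n(l)(z) \ra - \phi_n \bigl( \alpha_z( k_{(z)}^* l_{(z)} ) \bigr) \bigr| \le \norm{Q_n(z)_-} + \tau_n w_n(z)
\]
for $k,l \in \Sf^x$ and $z \in xL$. Integrate over $xL$, and use \eqref{eq:cut} and \eqref{eq:null}.
\end{proof}

Expanding squared norms gives two consequences. First, for $\alpha_x(k), \alpha_x(l) \in \Sf^x$,
\begin{equation}
\label{eq:lip}
	\norm{\Lambda_n(\alpha_x(k)) - \Lambda_n(\alpha_x(l))}^2 \le \tn{k-l}^2 \, w_n(x) + 4\varepsilon_n(x).
\end{equation}
Second, if $\nu$ is a complex measure on (the parameters of) $\Sf^x$ and $\int k \, d\nu(k) = 0$, then
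\begin{equation}
\label{eq:lin}
	\Bigl\| \int \Lambda_n(k) \, d\nu(k) \Bigr\|^2 \le \norm{\nu}^2 \varepsilon_n(x).
\end{equation}

\begin{lem}
\label{lem:unitary}
Let $a \in \K_c$ be such that $W = 1 + 2a$ is unitary, and write $W^x = 1 + 2a^x$. There are Borel fields of contractions $T_n(x)$ on $H_n$, $x \in G^{u_n}$, such that for each compact family $\Sf$, the quantities
\[
	\norm{T_n(x)\Lambda_n(k) - \Lambda_n(W^xk)}^2, \qquad \norm{T_n(x)^*\Lambda_n(k) - \Lambda_n((W^x)^*k)}^2
\]
are bounded by a null sequence, uniformly in $k \in \Sf^x$.
\end{lem}
\begin{proof}
Let $S, S' : \mathbb{C}^d \to H_n$ send the $i$th basis vector to $\Lambda_n(b_i^x)$ and $\Lambda_n(W^xb_i^x)$, respectively. Since $W$ is unitary, Lemma \ref{lem:gram} shows that $\norm{S^*S - S'^*S'}$ is null for fixed $d$. It remains null if $d$ tends to infinity slowly enough with $n$. For this choice of $d$, take polar decompositions $S = J|S|$ and $S' = J'|S'|$, and put $T_n(x) = J'J^*$. Both $\norm{T_n(x)S - S'}$ and $\norm{T_n(x)^*S' - S}$ are at most
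\[
	\bigl\| \, |S| - |S'| \, \bigr\| \le \norm{S^*S - S'^*S'}^{1/2}.
\]

Given $\Sf$ and $\tau > 0$, finitely many of the $b_i$ approximate all members of $\Sf$ to within $\tau$, by \eqref{eq:net}. Apply \eqref{eq:lip} to $k$ and its approximant $b_i^x$, and again to $W^xk$ and $W^xb_i^x$. For large $n$, the first quantity is at most $C\tau^2w_n(x)$ plus a null sequence, where $C$ depends only on $\tn{a}$. Letting $\tau \to 0$ slowly with $n$ gives a null bound. For the second quantity, approximate $(W^x)^*k$ by some $b_i^x$ and use the estimate for $T_n(x)^*S' - S$.
\end{proof}

Apply Lemma \ref{lem:unitary} to each of the fields $a_i$ used to define $\theta$, and call the resulting contractions $T_{i,n}(x)$. By the universal property,
\[
	\pi_n(\iota_i(\xi)) = \tfrac12 \int \xi(y) \bigl( T_{i,n}(y) - 1 \bigr) \, dy
\]
defines a representation of $\F(u_n)$ on $H_n$. It induces the regular representation
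\[
	(\Pi_n(\Phi)\zeta)(x) = \int \pi_n \bigl( \gamma_x(\Phi(x^{-1}y)) \bigr) \zeta(y) \, dy
\]
of $\F \rtimes_r G$ on $L^2(G^{u_n},H_n)$. For $b \in \K_c$, put $\eta_n(b)(x) = \Lambda_n(b^x)$. By Lemma \ref{lem:gram},
\begin{equation}
\label{eq:eta}
	\la \eta_n(b'), \eta_n(b) \ra - \phi_n \Bigl( \int (b'^*b)^x \, dx \Bigr) \to 0.
\end{equation}
In particular, $\limsup \norm{\eta_n(b)} \le \tn{b}$ by \eqref{eq:w}.

\begin{lem}
\label{lem:rep}
Let $\Phi(z) = c(z)P(r(z))$, where $c \in C_c(G)$ and $P$ is a polynomial section of $\F$. For every $b \in \K_c$,
\[
	\norm{\Pi_n(\Phi)\eta_n(b) - \eta_n\bigl( \theta(P)(c \cdot b) \bigr)} \to 0.
\]
\end{lem}
\begin{proof}
We have $\Pi_n(\Phi) = \widetilde\pi_n(P)R(c)$, where $\widetilde\pi_n(P)$ is multiplication by the function $x \mapsto \pi_n(\gamma_x(P(s(x))))$. Since $(c \cdot b)^x = \int c(x^{-1}y)b^y \, dy$, inequality \eqref{eq:lin} gives $\norm{R(c)\eta_n(b) - \eta_n(c \cdot b)} \to 0$. The maps $\widetilde\pi_n$ are $*$-homomorphisms. By induction on the degree, it therefore suffices to prove
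\[
	\norm{\widetilde\pi_n(P)\eta_n(b) - \eta_n(\theta(P)b)} \to 0
\]
when $P$ is $\iota_i(\xi)$ or $\iota_i(\xi)^*$, with $\xi$ real.

For $P = \iota_i(\xi)$, the value of $\widetilde\pi_n(P)\eta_n(b)$ at $x$ is
\[
	\tfrac12 \int \xi(x^{-1}y) \bigl( T_{i,n}(y)\Lambda_n(b^x) - \Lambda_n(b^x) \bigr) \, dy.
\]
For $y \in x \supp \xi$ we have $b^x \in \Sf^y$, where $\Sf$ is the family of all $b^z$ with $z^{-1} \in \supp \xi$. By Lemma \ref{lem:unitary} and \eqref{eq:null}, we may replace $T_{i,n}(y)\Lambda_n(b^x)$ by $\Lambda_n((1+2a_i^y)b^x)$ at the cost of an error whose square is null. The kernels that now occur lie in $(\Sf')^x$ for a single compact family $\Sf'$. By \eqref{eq:lin}, the integral differs by another such error from
\[
	\Lambda_n \Bigl( \int \xi(x^{-1}y) a_i^y b^x \, dy \Bigr) = \eta_n((\xi \cdot a_i)b)(x).
\]
The adjoint is handled in the same way, using the second quantity in Lemma \ref{lem:unitary}.
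\end{proof}

\begin{prop}
\label{prop:cts}
If $\B$ is continuous and $q : \widetilde\B \to \B$ is its free cover, then $\norm{\cdot}_q = \norm{\cdot}_\ex$ on $\Gamma_c(G,\B)$.
\end{prop}
\begin{proof}
Let $f = f^* \in \Gamma_c(G,\B)$ be positive in the completion for $\norm{\cdot}_q$. We claim that $f$ is positive in $C^*_\ex(G,\B)$. Suppose not, and take $\phi_n$ from Lemma \ref{lem:sep}. Fix a free ultrafilter $\mathcal{U}$ on $\mathbb{N}$, and put $\phi(h) = \lim_{\mathcal U} \phi_n(h^{u_n})$. This functional on $\Gamma_c(G,\B)$ is bounded for the $I$-norm, and $\phi(f) \le -\delta$.

For $z \in G$ and $\kappa \in \K_c(r(z))$, put
\[
	\Psi_{kl}(\kappa,z) = \iint v_k(t) \, \kappa(t,t') \, v_l(z^{-1}t')^* \, dt \, dt' \in B(z).
\]
The Cauchy--Schwarz inequality in $V(z)$ bounds this by a constant times the operator norm of $\kappa$, uniformly in $z$. So $\Psi_{kl}$ induces a map $\Gamma_c(G,r^*\K) \to \Gamma_c(G,\B)$ that is continuous in the inductive limit topology. Fix $g \in \Gamma_c(G,\B)$. We claim that
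\begin{equation}
\label{eq:coef}
	\lim_{\mathcal U} \bigl\la \eta_n([v_k,g]), \Pi_n(\Phi)\eta_n([v_l,g]) \bigr\ra = \phi\bigl( g^* * \Psi_{kl}(\theta \circ \Phi) * g \bigr)
\end{equation}
for all $\Phi \in \Gamma_c(G,r^*\F)$. By linearity and continuity, we may take $\Phi$ as in Lemma \ref{lem:rep}. That lemma and \eqref{eq:eta} show that the left side is the limit of $\phi_n$ applied to
\[
	\iint ([v_k,g]^x)^* \, \alpha_x\bigl( \theta(\Phi(x^{-1}y)) \bigr) \, [v_l,g]^y \, dx \, dy.
\]
The value of this kernel at $(t,t')$ is
\[
	\iint g(x^{-1}t)^* \, \Psi_{kl}(\theta \circ \Phi)(x^{-1}y) \, g(y^{-1}t') \, dx \, dy = \bigl( g^* * \Psi_{kl}(\theta \circ \Phi) * g \bigr)(t^{-1}t'),
\]
which proves \eqref{eq:coef}.

By Lemma \ref{lem:sub}, $C_r^*(G,\widetilde\B)$ is a subalgebra of $(\F \rtimes_r G) \otimes \KK$. For each $N$, the formula
\[
	\omega(\Phi) = \lim_{\mathcal U} \sum_{k,l \le N} \bigl\la \eta_n([v_k,g]), \Pi_n(\Phi_{kl})\eta_n([v_l,g]) \bigr\ra
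\]
defines a bounded positive functional on it. By \eqref{eq:coef}, $\omega$ vanishes on the compactly supported sections of the kernel of $q$. Hence $\omega(f') \ge 0$ for any lift $f'$ of $f$. Now $\theta \circ f'_{kl} = (j \circ f)_{kl}$, and
\[
	\sum_{k,l \le N} \Psi_{kl}\bigl( j(f(z))_{kl}, z \bigr) = e_N(r(z)) f(z) e_N(s(z)).
\]
Thus $\phi(g^* * (e_Nfe_N) * g) \ge 0$. Letting $N \to \infty$ gives $\phi(g^* * f * g) \ge 0$ for every $g$.

Extend $e_N$ to a section $e \in \Gamma_c(G,\B)$, and let $g^*$ be the pointwise product $\xi e$, where $\xi$ runs through a mollifier over $r(\supp f)$. Then $g^* * f * g \to e_Nfe_N$ in the inductive limit topology. So $\phi(e_Nfe_N) \ge 0$ for all $N$, and hence $\phi(f) \ge 0$. This contradiction proves the claim about $f$.

Finally, suppose $\norm{h}_q \le 1$. For every $g$, the section $g^* * g - g^* * h^* * h * g$ is positive for $\norm{\cdot}_q$, and therefore in $C^*_\ex(G,\B)$. So $\norm{h * g}_\ex \le \norm{g}_\ex$ for all $g$, which gives $\norm{h}_\ex \le 1$. The reverse inequality is in Proposition \ref{prop:exact}.
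\end{proof}

To remove the continuity assumption, we take the free cover twice.

\begin{thm}
\label{thm:main}
Let $G$ be a second countable, locally compact Hausdorff groupoid with a Haar system, and let $\Q$ be a separable saturated Fell bundle over $G$. There are a Fell bundle $\B$ and an invariant ideal $I$ such that $\B^I \cong \Q$ and
\[
	C_r^*(G,\B)/C_r^*(G,\B_I) = C^*_\ex(G,\Q).
\]
Consequently, the following are equivalent.
\begin{thmenum}
\item The sequence \eqref{eq:ses} is exact whenever $\B^I \cong \Q$.
\item $C^*_\ex(G,\Q) = C_r^*(G,\Q)$.
\item There is a fiberwise compact $G$-space $Y$ such that $f \mapsto f_Y$ extends to a homomorphism $C_r^*(G,\Q) \to C^*(G \ltimes Y,\Q_Y)$.
\end{thmenum}
\end{thm}
\begin{proof}
Let $q_1 : \D \to \Q$ and $q_2 : \B \to \D$ be free covers, and put $q = q_1 \circ q_2$. The bundle $\D$ is continuous by Proposition \ref{prop:cover}. For $f \in \Gamma_c(G,\Q)$, let $f'$ run through the lifts of $f$ to $\Gamma_c(G,\D)$. Propositions \ref{prop:cts} and \ref{prop:exact} give
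\[
	\norm{f}_q = \inf_{f'} \norm{f'}_{q_2} = \inf_{f'} \norm{f'}_\ex = \norm{f}_\ex.
\]
This proves the first assertion, and it shows that (a) implies (b). The converse follows from Proposition \ref{prop:exact}, and (b) is equivalent to (c) by Proposition \ref{prop:attained}.
\end{proof}

\begin{cor}
Suppose each Fell bundle over $G$ is given a $C^*$-norm $\norm{\cdot}_\mu \ge \norm{\cdot}_r$ in such a way that every extension yields a short exact sequence of completions. Then $\norm{\cdot}_\mu \ge \norm{\cdot}_\ex$.
\end{cor}
\begin{proof}
With $q$ as in the previous proof and $f'$ running through the lifts of $f$ along $q$, we have $\norm{f}_\mu = \inf \norm{f'}_\mu \ge \inf \norm{f'}_r = \norm{f}_\ex$.
\end{proof}

\section{Exactness over invariant sets}
\label{sec:local}

Let $U \subseteq X$ be open and invariant, let $F \subseteq X$ be closed and invariant, and assume that $U \cup F = X$. We say that an invariant ideal $I \subseteq A$ has \emph{type $(U,F)$} if $I(u) = 0$ for $u \notin U$ and $I(u) = A(u)$ for $u \notin F$. We call $G$ \emph{$(U,F)$-exact} if \eqref{eq:ses} is exact for every Fell bundle over $G$ and every invariant ideal of this type. For $U = X$, the only restriction is that $\B^I$ vanishes off $F$. For $U = X \setminus F$, we get the sequences obtained by restricting to $U$ and $F$.

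In this section, kernels are scalar-valued. A bounded real symmetric kernel $m$ on $G^u$ is \emph{positive definite} if $\iint \zeta(t)m(t,t')\zeta(t') \, dt \, dt' \ge 0$ for all real $\zeta \in C_c(G)$. This is a closed, invariant condition on the space $M_2$ of Example \ref{exmp:M}.

\begin{thm}
\label{thm:local}
The following are equivalent.
\begin{thmenum}
\item $G$ is $(U,F)$-exact.
\item The sequence \eqref{eq:ses} is exact for all ideals of type $(U,F)$ in the dynamical systems $C_0(Z)$, where $Z$ is a $G$-space with proper anchor map.
\item For every compact $K \subseteq G\vert_F$ and every $\varepsilon > 0$, there are an open neighborhood $O$ of $K$ in $G$ and a compact $L \subseteq G$ with the following property. For each $u \in U$, there is a positive definite $m \in L^\infty(G^u \times G^u)$ such that $|m| \le 1$, $m = 0$ off the tube of $L$, and $m \ge 1-\varepsilon$ on the tube of $O$.
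\item There is a fiberwise compact $G\vert_{\overline U}$-space $p : Y \to \overline U$ such that $G \ltimes p^{-1}(F)$ is amenable.
\end{thmenum}
\end{thm}
\begin{proof}
Clearly (a) implies (b).

Assume (b), and let $K$ and $\varepsilon$ be given. We may assume that $K$ is symmetric and contains $r(K)$. Choose compact symmetric neighborhoods $K_n$ of $K$ that decrease to $K$ and satisfy $r(K_n) \subseteq K_n$. Choose compact sets $L_n$ whose interiors increase to $G$. Let $\mathcal P_n(u)$ be the cone of finite sums of kernels $\zeta \otimes \zeta$, where $\zeta \in C_c(G^u)$ is real and $\zeta \otimes \zeta$ is supported in the tube of $L_n$. For a compact set $E \subseteq \{ t \in G^u : s(t) \in K_n \}$, let $T_E$ be the part of the tube of $K_n$ lying in $E \times E$. It contains the diagonal of $E$.

Suppose that for some $n$, all $u \in U$, and all such $E$, there is an $m \in \mathcal P_n(u)$ with $|m-1| \le \varepsilon/2$ on $T_E$. Then $(1+\varepsilon/2)^{-1} 1_{E \times E} \, m$ is positive definite, bounded by $1$, and at least $1-\varepsilon$ on $T_E$. A weak-$*$ limit point as $E$ increases verifies (c), with $L = L_n$ and $O$ the interior of $K_n$. We show that the opposite assumption contradicts (b).

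Under that assumption, the Hahn--Banach theorem in $C(T_E)$ gives, for each $n$, a unit $u_n \in U$ and a compactly supported real measure $\kappa_n$ on the tube of $K_n$ in $G^{u_n} \times G^{u_n}$ such that
\[
	\norm{\kappa_n} \le 1, \qquad \kappa_n(1) \le -\varepsilon/2, \qquad \kappa_n \ge 0 \text{ on } \mathcal P_n(u_n).
\]
We may take $\kappa_n$ symmetric. Let $\mu_n$ be the marginal of $|\kappa_n|$. Choose $c \in C_c(G)^+$ with $\int c \, d\lambda^v = 1$ for $v \in r(K_1)$, let $C = \supp c$, and define on $G^{u_n}$
\begin{align*}
	\psi_n(x) &= \Bigl( \int c(t^{-1}x)^2 \, d\mu_n(t) \Bigr)^{1/2}, \\
	m_n(x,x') &= \frac{1}{\psi_n(x)\psi_n(x')} \int c(t^{-1}x)c(t'^{-1}x') \, d\kappa_n(t,t'),
\end{align*}
with $0/0 = 0$. The $\psi_n$ have compact support and uniformly bounded $L^2$-norms. By the Cauchy--Schwarz inequality, $|m_n| \le 1$. Also, $m_n$ is supported in the tube of $C^{-1}K_1C$. So the $m_n$ are uniformly bounded as operators on $L^2(G^{u_n})$, and
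\begin{equation}
\label{eq:neg}
	\la \psi_n, m_n\psi_n \ra = \kappa_n(1) \le -\varepsilon/2.
\end{equation}

Let $Z \subseteq M_2$ be the closure of the union of the orbits of the points $z_n = (u_n,m_n)$. All kernels in $Z$ vanish off the tube of $C^{-1}K_1C$. Let $Z^+$ be the closed invariant set of those $(u,m) \in Z$ with $u \in F$ and $m$ positive definite. We make two observations.

First, any limit of points $x_k^{-1}z_{n_k}$ with $n_k \to \infty$ is positive definite. Indeed, for real $\zeta \in C_c(G)$, the integral of $\zeta \otimes \zeta$ against $x_k^{-1}z_{n_k}$ is $\lim_{\tau \downarrow 0} \kappa_{n_k}(\zeta_\tau \otimes \zeta_\tau)$, where
\[
	\zeta_\tau(t) = \int_{\{\psi_{n_k} > \tau\}} c(t^{-1}x) \, \psi_{n_k}(x)^{-1} \, \zeta(x_k^{-1}x) \, dx.
\]
This continuous function is supported in $x_k(\supp\zeta)C^{-1}$. So $\zeta_\tau \otimes \zeta_\tau \in \mathcal P_{n_k}(u_{n_k})$ for all $\tau$ once $k$ is large.

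Second, suppose $n$ is fixed and $x_k^{-1}z_n$ converges to a point over $X \setminus U$. Since $u_n \in U$, the $x_k$ leave every compact subset of $G^{u_n}$. Since $m_n$ has compact support, the limit is the zero kernel.

Thus every point of $Z$ over $X \setminus U \subseteq F$ lies in $Z^+$, and $C_0(Z \setminus Z^+)$ has type $(U,F)$.

Let $\omega$ be a weak-$*$ limit point of the positive functionals on $C_r^*(G \ltimes Z)$ given by the vectors $\psi_n$ in the regular representations at $z_n$. If $\psi_n(x_n) \ne 0$, then $x_n \in tC$ for some $t$ with $s(t) \in K_n$. Hence all limit points of $s(x_n)$ lie in $F$, and all limit points of $x_n^{-1}z_n$ lie in $Z^+$. It follows that $\omega$ vanishes on $C_c(G \ltimes (Z \setminus Z^+))$. By (b), it factors through $C_r^*(G \ltimes Z^+)$.

For $\xi \in C_c(G)^+$, define $h \in C_c(G \ltimes Z)$ by
\[
	h((u,m),x) = \iint \xi(t^{-1}) \, m(t,t') \, \xi(t'^{-1}x) \, dt \, dt'.
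\]
In the regular representation at $(u,m)$, it acts as $R(\xi)^* m R(\xi)$. So $h$ is positive in $C_r^*(G \ltimes Z^+)$, and $\omega(h) \ge 0$. On the other hand, let $\xi$ run through a mollifier over $s(C)$. The triangle inequality in $L^2(\mu_n)$ and Jensen's inequality give
\[
	\norm{R(\xi)\psi_n - \psi_n}^2 \le \sup_{v \in X} \iint \xi(y) \, |c(xy) - c(x)|^2 \, d\lambda^{s(x)}(y) \, d\lambda^v(x).
\]
The right side does not depend on $n$ and tends to $0$. By \eqref{eq:neg}, $\omega(h) \le -\varepsilon/4$ for a suitable $\xi$. This contradiction proves (c).

Assume (c). Let $K_0 \subseteq G\vert_F$ be compact and let $\varepsilon > 0$. Choose $c \in C_c(G)^+$ with $\int c \, d\lambda^v \le 1$ for all $v$ and with equality on $r(K_0) \cup s(K_0)$. Apply (c) to $K = (\supp c)^{-1}K_0(\supp c)$, which lies in $G\vert_F$. The pairs $(u,m) \in M_2$ with $u \in \overline U$ and $m$ as in (c) form a closed invariant set $Y_0$. Its image in $X$ is closed and contains $U$, so $Y_0$ is fiberwise compact over $\overline U$. The function
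\[
	((u,m),x) \mapsto \iint c(t) \, m(t,t') \, c(x^{-1}t') \, dt \, dt'
\]
on $G \ltimes Y_0$ is continuous, compactly supported, of positive type, and bounded by $1$. It is at least $1-\varepsilon$ when $x \in K_0$. Let $K_0$ run through an exhaustion of $G\vert_F$ while $\varepsilon \to 0$. The fiber product of the resulting spaces satisfies (d).

Assume (d), and let $I$ have type $(U,F)$. Suppose first that $\overline U = X$. Since $\B^I$ vanishes off $F$, the section algebra of $(\B^I)_Y$ is that of its restriction to the amenable groupoid $G \ltimes p^{-1}(F)$. Its full and reduced norms therefore agree. So $\norm{\cdot}_Y = \norm{\cdot}_r$ on $\Gamma_c(G,\B^I)$, and \eqref{eq:ses} is exact by Proposition \ref{prop:exact}.

In general, suppose $a \in C_r^*(G,\B)$ maps to zero in $C_r^*(G,\B^I)$. By the case just treated, its restriction to $\overline U$ lies in $C_r^*(G\vert_{\overline U},\B_I)$. It is thus the restriction of some $b \in C_r^*(G,\B_I)$. The element $a-b$ acts as zero on $V(u)$ for $u \in \overline U$. It also does so for $u \notin \overline U$, because $\B = \B^I$ there. Hence $a = b$, and (a) holds.
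\end{proof}

An exact groupoid satisfies (b) with $U = F = X$, so Theorem \ref{thm:local} contains \cite[Theorem 4.14]{L}. Taking $F = X \setminus U$ gives the following.

\begin{cor}
Let $U \subseteq X$ be open and invariant. The sequence
\[
	0 \to C_r^*(G\vert_U,\B) \to C_r^*(G,\B) \to C_r^*(G\vert_{X \setminus U},\B) \to 0
\]
is exact for every Fell bundle $\B$ if and only if $G\vert_{\overline U}$ has a fiberwise compact space on which it acts amenably over $\overline U \setminus U$.
\end{cor}

\begin{exmp}
Let $\Gamma$ be a countable non-exact group \cite{Osajda} containing a nonabelian free group $H$. Consider the open subgroupoid
\[
	G = (\{0\} \times H) \cup ((0,1] \times \Gamma)
\]
of the constant group bundle over $X = [0,1]$, and let $F = \{0\}$. Then $G\vert_F$ is not amenable, and $G$ is not exact over any neighborhood of $F$. Nevertheless, $G$ is $(X,F)$-exact. Indeed, let $K' \subseteq H$ be finite. Since $H$ has property A, it carries a positive definite kernel bounded by $1$ that is close to $1$ on the tube of $K'$ and is supported in the tube of a finite set $L'$. Copy this kernel to each left coset of $H$, and extend it by zero. This verifies (c) with $O = [0,1] \times K'$ and $L = [0,1] \times L'$.

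In the other direction, exactness of $G\vert_F$ and $G\vert_{X \setminus F}$ does not suffice. The group bundles of \cite{HLS}, with finite fibers converging to a free group, are counterexamples.
\end{exmp}

\section{An application to groupoid extensions}
\label{sec:ext}

Let $X \to S \to E \xrightarrow{\pi} G \to X$ be an extension of groupoids as in \cite[Section 5]{L}. Thus $\pi$ is a continuous open surjection that is the identity on units, and its kernel $S$ is a group bundle with a Haar system $\beta$. The Haar system of $E$ is
\begin{equation}
\label{eq:haar}
	f \mapsto \iint f(et) \, d\beta^{s(e)}(t) \, d\lambda^u(\pi(e)).
\end{equation}
LaLonde proved that $E$ is exact if $S$ and $G$ are, and that $E$ is inner exact if $S$ is inner exact and $G$ is exact. Part (a) below contains both statements and is obtained by localizing his argument. Part (b) is a converse, and it rests on Theorem \ref{thm:local}.

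\begin{thm}
Let $U$ and $F$ be as in Section \ref{sec:local}.
\begin{thmenum}
\item Suppose $G$ is $(U,F)$-exact. Let $\B$ be a Fell bundle over $E$ with an invariant ideal $I$ of type $(U,F)$. If the reduced sequence of $\B\vert_S$ and $I$ is exact, then so is that of $\B$ and $I$. In particular, $E$ is $(U,F)$-exact if $S$ is.
\item If $E$ is $(U,F)$-exact, then so is $S$. If moreover $S_u$ is amenable for all $u \in U$, then $G$ is $(U,F)$-exact.
\end{thmenum}
In particular, if $S$ is amenable, then $E$ is $(U,F)$-exact if and only if $G$ is.
\end{thm}
\begin{proof}
(a) Buss and Meyer \cite[Theorem 6.2]{BM} construct a Fell bundle over $G$ with unit algebra $C^*(S,\B)$ whose fibers are completions of the spaces $\Gamma_c(\pi^{-1}(x),\B)$. The primitive ideals that come from the algebras $C_r^*(S_u,\B)$, $u \in X$, form a $G$-invariant set by the reduced equivalence theorem \cite[Theorem 14]{SWequiv}. Its closure is invariant too, because $G$ acts continuously on the primitive ideal space \cite[Proposition 2.2]{IW} and has an open source map. This closure is the hull of the kernel of $C^*(S,\B) \to C_r^*(S,\B)$. So there is a quotient Fell bundle $\D(\B)$ over $G$ with unit algebra $C_r^*(S,\B)$, whether or not $S$ is exact. Restriction of sections to the fibers of $\pi$ gives
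\[
	C_r^*(E,\B) \cong C_r^*(G,\D(\B))
\]
by \cite[Proposition 5.3]{L}, whose proof uses only the existence of $\D(\B)$.

The quotient map induces an extension $\D(\B) \to \D(\B^I)$. By hypothesis, its kernel in the unit algebra is $J = C_r^*(S,\B_I)$, which has type $(U,F)$. Since $G$ is $(U,F)$-exact, the kernel of $C_r^*(E,\B) \to C_r^*(E,\B^I)$ is the closed span of $J \cdot C_r^*(E,\B)$. As $J = I \cdot J$, this is contained in $C_r^*(E,\B_I)$.

(b) Theorem \ref{thm:local} gives a fiberwise compact $E\vert_{\overline U}$-space $Y$ on which $E$ acts amenably over $F$. Compactly supported functions of positive type restrict to closed subgroupoids, so $S$ also acts amenably over $F$. Hence $S$ is $(U,F)$-exact.

For the second claim we use the usual passage to invariant measures. Let $Y'$ be the set of pairs $(u,\mu)$, where $u \in \overline U$ and $\mu$ is an $S_u$-invariant probability measure on the fiber $Y_u$. Since $S \to X$ is open, $Y'$ is closed in the fiberwise compact space of all probability measures on fibers of $Y$. Its image contains $U$ by amenability of the groups $S_u$, so $Y'$ is fiberwise compact over $\overline U$. The action of $E$ on $Y'$ descends to $G$, and it remains continuous because $\pi$ is open.

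Let $g_n$ be approximately invariant densities for the action of $E$ on the part of $Y$ over $F$, as in Section \ref{sec:prelim}. For $u \in F \cap \overline U$, put
\[
	g_n'\bigl( (u,\mu), \pi(e) \bigr) = \iint g_n(y,et) \, d\beta^{s(e)}(t) \, d\mu(y).
\]
These functions are well defined, continuous, and compactly supported. By \eqref{eq:haar}, the integral of $g_n'$ over $G^u$ is the $\mu$-average of the integrals of $g_n$. Likewise, its $L^1$-defect of invariance at $\pi(e)$ is at most the $\mu$-average of the defects of $g_n$ at $e$. Every compact subset of $G$ is the image of a compact subset of $E$. So the $g_n'$ show that $G$ acts amenably on the part of $Y'$ over $F$, and Theorem \ref{thm:local} applies.

For the last assertion, note that an amenable $S$ satisfies condition (d) of Theorem \ref{thm:local} with $Y = \overline U$.
\end{proof}

The amenability assumption in (b) cannot be weakened to exactness of $S$, since every countable non-exact group is a quotient of a free group by a free subgroup.

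\end{document}
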